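\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Kc}{\operatorname{Kc}}

\title{\textbf{Kempe Classes of Color-Critical Graphs}\\[0.4em]
\large Frozen lifts, forcing gadgets, factor-critical complements, and saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feghali answered a question of Mohar by showing that all $4$-colorings of a planar $4$-critical graph are Kempe equivalent. Higashitani and Matsumoto conjectured that planarity can be dropped, and asked whether the $k$-colorings of every $k$-critical graph form one Kempe class. We disprove the conjecture and answer the question negatively for every $k\ge4$. The counterexamples can have arbitrarily large girth and exponentially many Kempe classes, even when extra colors are allowed.

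We also determine the independence number at which the statement first fails. It holds for independence number at most two, where the colorings are matchings in a complement with factor-critical components. It fails for independence number three. There the counterexamples are complements of $K_4$-saturated graphs in which two undersized color classes can never be enlarged.
\end{abstract}

\section{Introduction and main result}
Graphs are finite and simple, and colorings are proper. A \emph{Kempe change} in an $\ell$-coloring interchanges two colors on one component of the subgraph that they induce. Two $\ell$-colorings are \emph{Kempe equivalent} if a sequence of such changes turns one into the other. Write $\Kc(G,\ell)$ for the number of equivalence classes. A graph is \emph{$k$-critical} if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colorable. We study the implication
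\begin{equation}\label{eq:HM}
G\text{ is $k$-critical}\quad\Longrightarrow\quad \Kc(G,k)=1.
\end{equation}

Las Vergnas and Meyniel~\cite{LM} proved that $\Kc(G,k)=1$ for every $(k-1)$-degenerate graph, which gives \eqref{eq:HM} for $k\le3$. Bonamy, Bousquet, Feghali, and Johnson~\cite{BBFJ} obtained the same conclusion for connected $k$-regular graphs with $k\ge4$. Mohar~\cite{Mohar} asked whether \eqref{eq:HM} holds for planar graphs when $k=4$, and Feghali~\cite{Feghali} proved that it does. Higashitani and Matsumoto then conjectured \eqref{eq:HM} for all $4$-critical graphs, and posed it as a problem for general $k$~\cite[Conjecture~1.13 and Problem~1.14]{HM}. Cranston and Feghali~\cite{CF} refuted a different conjecture from that paper, concerning bipartite graphs with few added edges.

Our result settles \eqref{eq:HM} for every $k$. As usual, $\alpha(G)$ denotes the independence number.

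\begin{theorem}[Main theorem]\label{thm:main}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $k\ge4$ there is a $k$-critical graph $G$ on at most $k+560$ vertices with $\Kc(G,k)\ge2$.
\item For all integers $L\ge k\ge4$ and $g\ge3$ there is $c>0$ for which there are arbitrarily large $k$-critical graphs $G$ of girth at least $g$ satisfying
\[
\Kc(G,\ell)\ge 2^{c|V(G)|}\qquad(k\le\ell\le L).
\]
\item If $G$ is $k$-critical and $\alpha(G)\le2$, then $\Kc(G,\ell)=1$ for every $\ell\ge k$.
\item There is $k_0$ such that, for every $k\ge k_0$, some $k$-critical graph $G$ has $\alpha(G)=3$ and $\Kc(G,k)\ge2^{\lfloor k/k_0\rfloor}$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) build on two earlier ideas. Mohar~\cite{Mohar} used products of complete graphs to obtain several Kempe classes. We replace one factor by $C_5$, so that the product can occur inside a $4$-critical graph. Greenwell and Lov\'asz~\cite{GL} characterized the subgraphs of critical graphs, and M\"uller~\cite{Muller} showed how to prescribe colorings in graphs of large girth. We give a direct embedding of this kind that also controls the colorings with more colors. Part (iv) needs a different construction, carried out in the complement.

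\section{Preliminaries}
\subsection{Kempe changes and subgraphs}
Two colors can be interchanged everywhere by making one Kempe change on each of their components. Hence colorings with the same partition into color classes are equivalent, and we often identify a coloring with its partition.

\begin{lemma}[Restriction]\label{lem:restrict}
Let $H$ be a subgraph of $G$. Equivalent $\ell$-colorings of $G$ have equivalent restrictions to $H$. In particular, if every $\ell$-coloring of $H$ extends to $G$, then $\Kc(G,\ell)\ge\Kc(H,\ell)$.
\end{lemma}
\begin{proof}
A two-colored component of $G$ meets $V(H)$ in a union of two-colored components of $H$. One change in $G$ therefore restricts to a sequence of changes in $H$.
\end{proof}

The next lemma is the argument of Las Vergnas and Meyniel~\cite{LM}.

\begin{lemma}[Vertices of small degree]\label{lem:degree}
If $v$ has degree less than $\ell$ in $G$, then $\Kc(G,\ell)=\Kc(G-v,\ell)$.
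\end{lemma}
\begin{proof}
Every $\ell$-coloring of $G-v$ extends to $G$, and two extensions of the same coloring differ by a Kempe change on $\{v\}$. By Lemma~\ref{lem:restrict}, it remains to imitate in $G$ a change on a component $K$ of $G-v$, say in colors $1$ and $2$.

If $v$ has neither color, the same change works in $G$. Suppose that $v$ has color $1$. If at most one neighbor of $v$ has color $2$, then the component of $G$ containing $K$ is $K$ or $K+v$, and we use it. Otherwise at most $\ell-2$ colors occur on $N(v)$. We can then recolor $v$ with a color outside $\{1,2\}$ and make the change on $K$ afterwards.
\end{proof}

\subsection{Joins and complements}
The \emph{join} of disjoint graphs is obtained by adding all edges between different graphs.

\begin{lemma}[Joins]\label{lem:join}
Let $G$ be the join of $G_1,\ldots,G_m$, where $G_i$ is $k_i$-critical, and put $k=\sum_i k_i$. Then $G$ is $k$-critical, $\alpha(G)=\max_i\alpha(G_i)$, and
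\[
\Kc(G,k)\ge\prod_i\Kc(G_i,k_i).
\]
\end{lemma}
\begin{proof}
Every independent set lies in one factor. This gives the formula for $\alpha(G)$ and shows that $\chi(G)=k$. Deleting an edge inside a factor saves a color. If $uv$ joins two factors, color those factors optimally with $\{u\}$ and $\{v\}$ as classes. The two classes can be merged in $G-uv$. Thus $G$ is critical.

A $k$-coloring uses exactly $k_i$ colors on $G_i$. Two classes in different factors induce a connected graph, so a change on them preserves the partition. A change on two classes in $G_i$ is a change in $G_i$. Consequently, the Kempe class of the partition induced on each factor is invariant, and these classes can be chosen independently.
\end{proof}

The color classes of $G$ are cliques of its complement. In that language, a Kempe change takes the union of two cliques of a partition and divides it again into at most two cliques.

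\subsection{Matching and girth tools}
Let $\nu(F)$ be the matching number of $F$. A graph $F$ is \emph{factor-critical} if $F-v$ has a perfect matching for every vertex $v$. We use three classical results.

\begin{theorem}[Berge; see~\cite{LP}]\label{thm:berge}
Every matching that is not maximum has an augmenting path.
\end{theorem}

\begin{theorem}[Gallai; see~\cite{LP}]\label{thm:gallai}
If $F$ is connected and $\nu(F-v)=\nu(F)$ for every vertex $v$, then $F$ is factor-critical.
\end{theorem}

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{thm:erdos}
For all $k$ and $g$ there is a graph of girth at least $g$ and chromatic number at least $k$.
\end{theorem}

A minimal subgraph that is not $(k-1)$-colorable is $k$-critical. Thus Theorem~\ref{thm:erdos} also supplies $k$-critical graphs of girth at least $g$.

\section{A forcing construction}\label{sec:force}
Fix $k\ge4$ and put $r=k-1$. Let $H$ be a nonempty graph with no isolated vertices that has a homomorphism $h$ to $C_5$. We identify $V(C_5)$ with $\mathbb Z_5$.

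\begin{lemma}\label{lem:oneedge}
For every edge $e=uv$ of $H$, the graph $H-e$ has a coloring with colors $1,2,3$ in which both $u$ and $v$ have color $3$.
\end{lemma}
\begin{proof}
We may assume that $h(u)=0$ and $h(v)=1$. Give the fibers over $4,0,1,2,3$ the colors $1,2,1,2,3$, respectively. Neither $u$ nor $v$ has a neighbor in the fiber over $3$, so both can be recolored $3$ in $H-e$.
\end{proof}

We now construct a graph $R$ in which $V(H)$ is an independent set. The odd cycle in the third step is a standard way of representing a hyperedge in a critical graph; see Toft~\cite{Toft}.
\begin{enumerate}
\item Add a clique $\{t_1,\ldots,t_r\}$.
\item For each $e=uv\in E(H)$, add a vertex $w_e$ adjacent to $u,v$ and a vertex $s_e$ adjacent to $t_3$. For each $z\in\{u,v,w_e\}$, add a path $z\,p_{e,z}\,q_{e,z}\,s_e$, and join its two new vertices to $t_2$.
\item Add a cycle whose length is the least odd integer that is at least $\max\{3,|E(H)|\}$. Join the vertices $s_e$ to distinct vertices of this cycle, one each, and join the remaining cycle vertices to $t_2$.
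\item Join $t_4,\ldots,t_r$ to every vertex outside the clique.
\end{enumerate}

\begin{lemma}[Forcing]\label{lem:force}
The graph $H\cup R$ is not $r$-colorable, but $(H\cup R)-e$ is $r$-colorable for every $e\in E(H)$.
\end{lemma}
\begin{proof}
In any $r$-coloring we may assume that $t_i$ has color $i$. All vertices outside the clique then have colors in $\{1,2,3\}$.

Suppose that $H\cup R$ has such a coloring. For every $e=uv$, some vertex $z$ of the triangle $uvw_e$ has color $1$. This forces the colors $3,1,2$ on $p_{e,z},q_{e,z},s_e$, in that order. Every vertex of the odd cycle now has a neighbor of color $2$ outside the cycle, which is impossible.

For the second assertion, start with the coloring in Lemma~\ref{lem:oneedge}. Give $w_e$ color $2$, and give each other $w_f$ the color in $\{1,2,3\}$ missing from the ends of $f$. For every edge $f$, color $(p_{f,z},q_{f,z})$ with $(3,1)$ if $z$ has color $1$, and with $(1,3)$ otherwise. All three vertices $q_{e,z}$ receive color $3$. Hence we may give $s_e$ color $1$ and every other $s_f$ color $2$. Finally, give color $2$ to the cycle neighbor of $s_e$, and alternate $1$ and $3$ on the rest of the cycle.
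\end{proof}

\section{The case $k=4$}
For $k=4$, the construction preserves the number of Kempe classes exactly.

\begin{proposition}\label{prop:transfer}
Let $H$ be as in Section~\ref{sec:force}. There is a $4$-critical graph $G\supseteq H$ such that
\[
|V(G)|\le |V(H)|+9|E(H)|+5
\quad\text{and}\quad
\Kc(G,\ell)=\Kc(H,\ell)\text{ for all }\ell\ge4.
\]
\end{proposition}
\begin{proof}
Take $r=3$, and let $G$ be a $4$-critical subgraph of $H\cup R$. By Lemma~\ref{lem:force}, $G$ contains every edge of $H$, and therefore contains $H$. The bound on its order follows by counting the vertices of $R$.

Starting from $H$, add the vertices $t_i$, then all $w_e$, all $s_e$, all $p_{e,z}$, all $q_{e,z}$, and finally the cycle. Each vertex has at most three neighbors when it is added. The same is true in $G$, so Lemma~\ref{lem:degree} gives the equality.
\end{proof}

Call an $\ell$-coloring \emph{frozen} if it uses all $\ell$ colors and every two classes induce a connected graph. Kempe changes preserve the partition of a frozen coloring.

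For $\ell\ge4$, let $B_\ell=C_5\times K_\ell$. Its vertices are the pairs $(i,j)\in\mathbb Z_5\times\{1,\ldots,\ell\}$, and $(i,j)$ is adjacent to $(i',j')$ when $i-i'=\pm1$ and $j\ne j'$.

\begin{theorem}\label{thm:four}
There is a $4$-critical graph $G$ on at most $564$ vertices with $\Kc(G,4)\ge2$.
\end{theorem}
\begin{proof}
Color $B_4$ by the second coordinate. Any two classes induce a $10$-cycle, so this coloring is frozen. The first coordinate is a homomorphism to $C_5$, so $B_4$ also has a $3$-coloring. These two colorings are inequivalent as $4$-colorings.

Apply Proposition~\ref{prop:transfer} to $B_4$, which has $20$ vertices and $60$ edges. The odd cycle has length $61$, so $|V(G)|\le20+3+8\cdot60+61=564$.
\end{proof}

\section{The case of large girth}
\subsection{Frozen lifts}
An \emph{$N$-lift} of a graph replaces every vertex by a fiber of $N$ vertices and every edge by a perfect matching between the corresponding fibers. The switching below is of the kind used by Erd\H{o}s and Sachs~\cite{ES}.

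\begin{lemma}\label{lem:lift}
For all $\ell\ge4$ and $g\ge3$ there is a graph $H_\ell$ with girth at least $g$, no isolated vertices, a homomorphism to $C_5$, and a frozen $\ell$-coloring.
\end{lemma}
\begin{proof}
Every graph $B$ has a lift with at least twice its girth. Take the vertex set $V(B)\times\mathbb Z_2^{E(B)}$ and, for each $e=uv$, join $(u,x)$ to $(v,x+\mathbf1_e)$. A cycle in this lift projects to a closed nonbacktracking walk that uses each of its edges an even number of times. The edges of that walk contain a cycle, which proves the assertion.

By iterating and taking disjoint copies, we obtain $N$-lifts of $B_\ell$ of girth at least $g$ with $N$ arbitrarily large. Fix such an $N$ with
\[
N>2D,\qquad D:=2\sum_{i=0}^{g}(2\ell-2)^i.
\]
Color each lift by the second coordinate. Every two classes induce a union of cycles. Among the $N$-lifts of girth at least $g$, choose $H_\ell$ with the fewest such cycles in total.

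Suppose that some two classes induce more than one cycle. Fix an edge $f$ of the corresponding $10$-cycle in $B_\ell$. Divide the $N$ edges over $f$ into those on one chosen cycle and all the others. Both groups are nonempty. Take $xy$ in a smaller group. At most $D$ edges over $f$ have an end within distance $g$ of $\{x,y\}$. Hence the other group contains an edge $x'y'$ at distance greater than $g$ from $xy$. Label its ends so that $x,x'$ are in the same fiber.

Replace $xy,x'y'$ by $xy',x'y$. This gives another $N$-lift, merges two of the cycles, and leaves the other pairs of colors unaffected. Any new cycle contains an old path between $\{x,y\}$ and $\{x',y'\}$, or an old $x$--$y$ path avoiding $xy$. Such a path has length at least $g-1$. The girth therefore remains at least $g$, contrary to the choice of $H_\ell$. Thus the coloring is frozen.
\end{proof}

\subsection{Removing short cycles from the forcing graph}
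\begin{theorem}\label{thm:girth}
Theorem~\ref{thm:main}\textup{(ii)} holds.
\end{theorem}
\begin{proof}
For $m\ge1$, let $H$ be the disjoint union of $m$ copies of each of $H_k,\ldots,H_L$. Fix $\ell$ with $k\le\ell\le L$. On each copy of $H_\ell$, choose either its frozen coloring or a $3$-coloring. Use $3$-colorings on the other components. These choices are pairwise inequivalent, so
\begin{equation}\label{eq:many}
\Kc(H,\ell)\ge2^m.
\end{equation}

Construct $R$ as in Section~\ref{sec:force}. Fix a $k$-critical graph $J$ of girth at least $g$ and an edge $ab$ of $J$. Replace each edge $xy$ of $R$ by a new copy of $J-ab$, identifying $a$ with $x$ and joining $b$ to $y$. This gadget has the following properties.
\begin{enumerate}[label=(\alph*)]
\item A coloring of $x,y$ from $k-1$ colors extends over the gadget if and only if their colors differ. Indeed, $J-ab$ is $(k-1)$-colorable, and all its $(k-1)$-colorings give $a,b$ the same color.
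\item For $\ell\ge k$, every assignment of colors from $\{1,\ldots,\ell\}$ to $x,y$ extends. Color $J$ and permute the colors so that $a$ has the color of $x$ and $b$ has neither prescribed color.
\item The gadget has girth at least $g$, and its $x$--$y$ paths have length at least $g$.
\end{enumerate}

Let $G_1$ be the union of $H$ and the modified graph $R$. By (c), its girth is at least $g$. By (a) and Lemma~\ref{lem:force}, it is not $(k-1)$-colorable, but it becomes so when any edge of $H$ is deleted. A $k$-critical subgraph $G$ of $G_1$ therefore contains $H$.

By (b), every $\ell$-coloring of $H$ extends to $G_1$, and hence to $G$. Lemma~\ref{lem:restrict} and \eqref{eq:many} give $\Kc(G,\ell)\ge2^m$. Finally, $m\le|V(G)|\le Cm$ for a constant $C=C(k,L,g)$. Take $c=1/C$.
\end{proof}

\section{The case $\alpha\le2$}
Let $M$ be a matching in a graph $F$. If $v$ is exposed, $vx\in E(F)$, and $xy\in M$, a \emph{slide} replaces $xy$ by $vx$. Connectivity under these moves has been studied in general by Aichholzer et al.~\cite{Odd}. We prove the case that we need.

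\begin{lemma}\label{lem:slide}
Any two maximum matchings of a factor-critical graph are connected by slides.
\end{lemma}
\begin{proof}
Let the matchings be $M$ and $M'$. Their symmetric difference consists of alternating cycles and a possibly trivial path between their exposed vertices. Sliding along that path lets us assume that both expose $v$. It now suffices to switch $M$ on one alternating cycle $Z$.

Choose $u\in V(Z)$ and a maximum matching exposing $u$. Its symmetric difference with $M$ contains an alternating path from $v$ to $u$. Let $z_0$ be the first vertex of $Z$ on this path, and let $p$ be its predecessor. Since $M$ matches $V(Z)$ within itself, $pz_0\notin M$. We can therefore slide along the initial part of the path until $p$ is exposed, without changing the matching on $Z$.

Write $Z=z_0z_1\cdots z_{2j-1}z_0$ with $z_0z_1\in M$. Use slides to insert, in order,
\[
pz_0,\quad z_1z_2,\quad z_3z_4,\quad\ldots,\quad z_{2j-1}z_0.
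\]
The matching on $Z$ has been switched, and $p$ is exposed again. Undoing the initial slides completes the proof.
\end{proof}

\begin{theorem}\label{thm:two}
Theorem~\ref{thm:main}\textup{(iii)} holds.
\end{theorem}
\begin{proof}
Let $F$ be the complement of $G$. The classes of size two in a coloring form a matching of $F$, and this matching determines the partition. Thus $\chi(G)=|V(G)|-\nu(F)$. Applying the same identity to $G-v$ and using criticality gives $\nu(F-v)=\nu(F)$ for every $v$. By Theorem~\ref{thm:gallai}, every component of $F$ is factor-critical.

A slide recolors one vertex with a color absent from its neighborhood in $G$, so it is a Kempe change. The same holds for adding to the matching an edge between two exposed vertices. An augmenting path can be implemented by slides followed by one such addition. By Theorem~\ref{thm:berge}, every $\ell$-coloring is therefore equivalent to one given by a maximum matching. Lemma~\ref{lem:slide}, applied in each component, shows that all of these are equivalent.
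\end{proof}

\section{The case $\alpha=3$}
We construct a $K_4$-free graph $F$ on $3k_0-2$ vertices, enlarge it to a maximal $K_4$-free graph, and take the complement. Criticality will follow from triangle factors in $F$. The Kempe invariant must survive the enlargement, so we also protect certain nonedges. A nonadjacent pair is \emph{blocked} if its common neighborhood contains an edge. A blocked pair stays nonadjacent in every $K_4$-free supergraph.

\subsection{The graph $F$}
The vertices of $F$ are \emph{ordinary} or \emph{special}. Each ordinary vertex has a type in $\{0,1,2\}$. An \emph{$i$-pair} consists of two ordinary vertices having the two types other than $i$. We introduce the vertices in four steps, specifying all edges at special vertices as we go.

\begin{enumerate}
\item Take ordinary vertices $a_1,a_2$ of type $0$. Take a set $C$ of $18$ further ordinary vertices, divided into nine \emph{listed} pairs, with three $i$-pairs for each $i$. Add special vertices $b_1,b_2$, each adjacent to $C\cup\{a_1,a_2\}$.

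\item For each $c\in C$, add two special vertices $y_c,z_c$, called \emph{guards}, and make $T_c=\{c,y_c,z_c\}$ a triangle. Join each guard $u$ to a \emph{pool} $P_u$ of new ordinary vertices. The pool is a disjoint union of listed pairs. For each $i$, it has five \emph{private} $i$-pairs, belonging to no other pool. It also has one $0$-pair shared with $P_{u'}$ alone, for each guard $u'$ outside the triangle of $u$.

\item Call $\{c,p\}$ \emph{forbidden} if $c\in C$ and $p\in P_{y_c}\cup P_{z_c}\cup\{a_1,a_2\}$. For each forbidden pair, choose a type $i$ different from the types of $c$ and $p$. Add a special vertex $s$, called a \emph{blocker}, a new ordinary vertex $w_s$ of type $i$, and five new private $i$-pairs. Join $s$ to
\begin{itemize}
\item $c$, $p$, $w_s$, and its five private pairs;
\item the first listed $i$-pair of $C$ and the first private $i$-pair of every guard.
\end{itemize}
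Here the pairs are numbered once and for all. We call $i$ the type chosen for $s$.

\item Add \emph{free} ordinary vertices, in numbers specified below.
\end{enumerate}

Ordinary vertices of the same type are nonadjacent. Ordinary vertices of different types are adjacent, with exactly these exceptions:
\begin{enumerate}[label=(E\arabic*)]
\item they form a forbidden pair;
\item they both lie in $C$, or in a common pool, and do not form a listed pair;
\item one is $w_s$ and the other lies in $N(s)\setminus\{c,p\}$, where $s$ is the blocker for $\{c,p\}$.
\end{enumerate}
In particular, all listed and private pairs are edges. Each pool vertex lies in at most two pools, and $P_{y_c}\cap P_{z_c}=\varnothing$.

Let $n_i$ be the number of ordinary vertices of type $i$, and let $\beta_i$ be the number of blockers whose chosen type is not $i$. If there are $E$ nonfree ordinary vertices, take at least $E+4$ free vertices of each type, and adjust their numbers so that
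\begin{equation}\label{eq:balance}
n_0-\beta_0-2=n_1-\beta_1=n_2-\beta_2.
\end{equation}

\begin{lemma}\label{lem:K4}
The graph $F$ is $K_4$-free.
\end{lemma}
\begin{proof}
The ordinary vertices induce a tripartite graph. The only edges between special vertices are the edges $y_cz_c$, and $c$ is the only common neighbor of $y_c,z_c$. It therefore suffices to show that no special vertex has a triangle among its ordinary neighbors.

For $b_1,b_2$ and the guards, those neighbors induce a graph of maximum degree one, by (E1) and (E2). For the blocker $s$ of $\{c,p\}$, the set $N(s)\setminus\{w_s\}$ uses at most two types. The only neighbors of $w_s$ in this set are $c$ and $p$, which are nonadjacent.
\end{proof}

\subsection{Blocked pairs}
Put $T=\bigcup_{c\in C}T_c$.

\begin{lemma}\label{lem:blocked}
In every $K_4$-free spanning supergraph $F'$ of $F$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
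\item Neither $a_1$ nor $a_2$ has a neighbor in $T$, and $a_1a_2\notin E(F')$.
\item Every neighbor of $b_1$ or $b_2$ lies in $T\cup\{a_1,a_2\}$.
\item A vertex outside $T_c$ with two neighbors in $T_c$ must be $b_1$ or $b_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each forbidden pair is blocked by the edge $sw_s$ of its blocker. The pair $a_1,a_2$ is blocked by a free $0$-pair.

Next let $u\in T_c$ be a guard, and let $v\notin N_F(u)\cup\{u,b_1,b_2\}$. We claim that $u,v$ are blocked. If $v$ is another guard, use their shared pair. If $v$ is a blocker, use the first private pair of $u$ with the type chosen for $v$. If $v$ is ordinary of type $i$, use the second private $i$-pair of $u$. Both its vertices are adjacent to $v$: exception (E1) would require $v=c$, exception (E2) would require $v\in P_u$, and (E3) does not affect second private pairs of guards.

Thus a guard can gain no neighbors other than $b_1,b_2$. Together with the first paragraph, this proves (a). It also proves (c), since a vertex in $P_{y_c}$ remains nonadjacent to $c$ and $z_c$, and symmetrically for $P_{z_c}$.

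For (b), the pair $b_1,b_2$ is blocked by any listed pair of $C$. A blocker and $b_j$ are blocked by the listed pair of $C$ specified in Step~3. Finally, let $v\notin C\cup\{a_1,a_2\}$ be ordinary of type $i$. Among the three listed $i$-pairs of $C$, at most two contain a nonneighbor of $v$. Indeed, a pool vertex belongs to at most two forbidden pairs, a vertex $w_s$ can miss only the first of these three pairs, and any other choice of $v$ misses none. One of them therefore blocks $b_j,v$.
\end{proof}

\subsection{Triangle factors}
A \emph{triangle factor} is a partition of the vertex set into triangles. Call a set of ordinary vertices \emph{balanced} if it has equally many vertices of each type and omits at most four free vertices. Every balanced set has a triangle factor. To obtain one, cover each nonfree vertex together with two unused free vertices, and then partition the remaining balanced complete tripartite graph.

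Call a clique partition \emph{trapped} if it consists of two pairs of the form $\{a_i,b_j\}$ and otherwise of triangles, including every $T_c$.

\begin{lemma}\label{lem:factors}
The graph $F$ has a trapped partition. Moreover, $F-X$ has a triangle factor for every set $X$ of four vertices.
\end{lemma}
\begin{proof}
Take $\{a_1,b_1\}$, $\{a_2,b_2\}$, and all the triangles $T_c$. Cover each blocker together with one of its private pairs. Since $C$ has six vertices of each type, \eqref{eq:balance} shows that the remaining set is balanced. This gives a trapped partition, and shows that $|V(F)|\equiv1\pmod3$.

Now fix $X$. Cover each blocker outside $X$ together with a private pair avoiding $X$. Cover the vertices of $\{b_1,b_2\}\setminus X$ together with distinct listed pairs of $C$ avoiding $X$. Let $r_i$ count the uncovered ordinary vertices of type $i$ in $F-X$.

We bound $|r_i-r_j|$ using \eqref{eq:balance}. The initial discrepancy is at most two. Each vertex of $X$ that is ordinary or a blocker changes it by at most one, and so does each triangle through $b_1$ or $b_2$. Hence
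\[
|r_i-r_j|\le2+4+2=8.
\]
There remain $\gamma\ge32$ guards. Put $\rho=r_0+r_1+r_2$. The number $\rho+\gamma$ of uncovered vertices is divisible by three. The integers
\[
\gamma_i=\frac{\rho+\gamma}{3}-r_i\qquad(i=0,1,2)
\]
have sum $\gamma$, and satisfy $\gamma_i\ge(32-16)/3>0$.

Divide the remaining guards into groups of sizes $\gamma_0,\gamma_1,\gamma_2$. Cover each guard in group $i$ together with one of its five private $i$-pairs that avoids $X$. The number of vertices of type $i$ left over is
\[
r_i-(\gamma-\gamma_i)=\frac{\rho+\gamma}{3}-\gamma,
\]
independently of $i$. The remaining set is balanced, so the factor can be completed.
\end{proof}

\subsection{The critical complement}
\begin{theorem}\label{thm:three}
For some $k_0$ there is a $k_0$-critical graph $G$ with $\alpha(G)=3$ and $\Kc(G,k_0)\ge2$.
\end{theorem}
\begin{proof}
Write $|V(F)|=3k_0-2$. By Lemma~\ref{lem:K4}, there is an edge-maximal $K_4$-free spanning supergraph $F'$ of $F$. Let $G$ be its complement. Then $\alpha(G)=3$, so $\chi(G)\ge k_0$. A trapped partition gives equality.

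If $uv\in E(G)$, then $F'+uv$ contains a $K_4$, say on $X$. This clique and a triangle factor of $F-X$ give a $(k_0-1)$-coloring of $G-uv$. Also, $G$ has no isolated vertex. Such a vertex would be adjacent to all others in $F'$ and would form a $K_4$ with a triangle avoiding it. Hence $G$ is $k_0$-critical.

We show that a Kempe change sends a trapped partition of $F'$ to a trapped partition. The two classes involved must be replaced by two nonempty cliques, each of size at most three. There are three cases.

\emph{Two triangles.} They are replaced by two triangles. Suppose that one old triangle is $T_c$ and that the partition changes. Some vertex of the other triangle then has two neighbors in $T_c$. This contradicts Lemma~\ref{lem:blocked}(c), since $b_1,b_2$ lie in the two pairs. Thus every $T_c$ is retained.

\emph{A pair $\{a_i,b_j\}$ and a triangle $D$.} The new cliques have sizes two and three. If $D$ is some $T_c$, then $a_i$ has no neighbor in $D$, by Lemma~\ref{lem:blocked}(a). Otherwise $D$ avoids $T\cup\{a_1,a_2\}$, and $b_j$ has no neighbor in $D$, by Lemma~\ref{lem:blocked}(b). In either case $\{a_i,b_j\}$ must remain a class.

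\emph{The two pairs.} By Lemma~\ref{lem:blocked}(a) and (b), their union induces the $4$-cycle $a_1b_1a_2b_2$ in $F'$. Its only partitions into two cliques are its two perfect matchings, and both have the required form.

Every coloring equivalent to a trapped one is therefore trapped, and in particular has no singleton class. On the other hand, criticality gives a $k_0$-coloring with a singleton class: color $G-v$ with $k_0-1$ colors and give $v$ a new color. Thus $\Kc(G,k_0)\ge2$.
\end{proof}

\section{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), join the graph in Theorem~\ref{thm:four} to $k-4$ copies of $K_1$ and apply Lemma~\ref{lem:join}. Parts (ii) and (iii) are Theorems~\ref{thm:girth} and~\ref{thm:two}. For (iv), write $k=mk_0+j$ with $0\le j<k_0$. Join $m$ copies of the graph in Theorem~\ref{thm:three} and $j$ copies of $K_1$. By Lemma~\ref{lem:join}, the result is $k$-critical, has independence number three, and has at least $2^m$ Kempe classes of $k$-colorings.
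\end{proof}

\end{document}
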